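# Bulk universality for the deformed GUE from one uniform estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of T. Shcherbina's theorem on bulk universality for $A_n+\mathrm{GUE}$, where $A_n$ is deterministic or random. We show that for *every* Hermitian matrix $A$ and *every* energy, the local correlation functions are within $O(n^{-1/4})$ of those of a sine process, possibly of density zero. The constants do not depend on $A$ or on the energy, and the exponent is optimal. The theorem follows by taking expectations, with no exceptional event and no separate a priori bound. The estimate combines a contour of Johansson with a factorization of the saddle-point equation and Jensen's inequality.

## 1. Introduction

### 1.1 The theorem

Let $M_n$ be an $n\times n$ GUE matrix, with density proportional to $e^{-n\operatorname{Tr}M^2/2}$. For a Hermitian matrix $A$, let $R_m^A$ be the continuous $m$-point correlation function of the eigenvalues of $A+M_n$. It is zero for $m>n$.

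Let $A_n$ be Hermitian, possibly random, and independent of $M_n$. The correlation functions of $A_n+M_n$ are $R_m=\mathbf E R_m^{A_n}$, and its density of states is $\rho_n=R_1/n$. We assume that the normalized eigenvalue counting measures $\mu_n$ of $A_n$ satisfy

$$
\int\varphi\,d\mu_n\to\int\varphi\,d\mu\quad\text{in probability, for every }\varphi\in C_0(\mathbb R),\tag{1}
$$

where $\mu$ is a nonrandom probability measure.

The limiting eigenvalue distribution of $A_n+M_n$ has a continuous density $\rho$ [Bi]. It is characterized by Pastur's equation [P] for $g(\zeta)=\int\rho(x)(x-\zeta)^{-1}dx$:

$$
g(\zeta)=\int\frac{d\mu(h)}{h-\zeta-g(\zeta)},\qquad \zeta\in\mathbb C_+=\{\operatorname{Im}\zeta>0\}.\tag{2}
$$

We use these facts only to define $\rho$. For $b\ge0$ put

$$
S_b(\xi)=\frac1{2\pi}\int_{-b}^{b}e^{i\xi y}\,dy=\frac{\sin b\xi}{\pi\xi}.
$$

**Theorem 1.** *Assume (1). Let $\lambda_n\to\lambda$ with $\rho(\lambda)>0$, and put $r_n=\rho_n(\lambda_n)$. Then $r_n\to\rho(\lambda)$, and the following hold.*

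*(i) For every $m$, uniformly for $x_1,\dots,x_m$ in compact sets,*

$$
\frac1{(nr_n)^m}R_m\Big(\lambda_n+\frac{x_1}{nr_n},\dots,\lambda_n+\frac{x_m}{nr_n}\Big)\longrightarrow\det[S_\pi(x_i-x_j)]_{i,j=1}^m .
$$

*(ii) For every bounded interval $J$, the probability that $A_n+M_n$ has no eigenvalue in $\lambda_n+J/(nr_n)$ tends to the Fredholm determinant $\det(1-S_\pi)_{L^2(J)}$.*

With $\lambda_n=\lambda$, this contains both main theorems of Shcherbina [S]. Her Theorem 1 assumes that $\mu_n$ is nonrandom and converges weakly. Her Theorem 2 assumes that $\mu_n(\Delta)\to\mu(\Delta)$ in probability for every bounded interval $\Delta$, which gives (1) by uniform approximation with step functions. Her bulk is contained in $\{\rho>0\}$.

We do not need her assumptions of bounded support and finite second moments. Local uniform convergence $\rho_n\to\rho$, which is part of her definition of the bulk, is a conclusion here.

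### 1.2 Previous proofs

Brézin and Hikami [BH] and Johansson [J1] showed that the eigenvalues of $A+M_n$ form a determinantal process whose kernel is a double contour integral. If $h_1,\dots,h_n$ are the eigenvalues of $A$, the saddle points at energy $\lambda$ are the zeros of

$$
f(v)=v-\lambda+\frac1n\sum_{j=1}^n\frac1{v-h_j}.\tag{3}
$$

This function has at most one zero in $\mathbb C_+$ (see Lemma 3). Let $b=b(A,\lambda)$ be its imaginary part, and let $b=0$ if there is no such zero.

The routes to the full theorem that I know need two separate arguments.

**(a) Asymptotics when $b$ stays away from zero.** Shcherbina integrates along the implicit curve traced by the saddle point as $\lambda$ varies, and estimates its derivatives and length [S, Lemmas 3–8]. Claeys, Neuschel and Venker [CNV, Theorem 1.1] give a related proof for deterministic $A_n$ under additional assumptions. A recent steepest descent treatment appears in [GR, §2.4].

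The simplest argument I know is Johansson's [J2, Theorem 2.1 and §2.3], which uses a vertical line and an explicit hyperbola. If $f$ has a zero $z\in\mathbb C_+$, he shows that the rescaled kernel at $(\xi,\eta)$ differs from $S_b(\xi-\eta)$ by at most

$$
C\sigma^{-1}e^{3\xi^2/\sigma^2},\qquad \sigma^2=b^2\sum_j|z-h_j|^{-4}.
$$

He applies this to Wigner matrices. Combined with Hurwitz's theorem, it also gives Theorem 1 for deterministic $A_n$, and part (ii) for random $A_n$. However, it does not apply when $b=0$, and the bound diverges as $b\to0$ even for $A=0$.

**(b) A bound valid for every $A$.** For random $A_n$, part (i) requires integrating $R_m^{A_n}$ over the exceptional event where (a) fails. The probability of that event may tend to zero arbitrarily slowly, so no factor growing with $n$ can be lost.

Shcherbina obtains the required bound by a second, longer analysis [S, Lemmas 10–11]. It uses arc-length estimates, a case distinction on logarithmic scales, and fourth derivatives of the phase. One could instead import the Wegner and Minami estimates of [APSSS], which are proved by a different method.

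There are also methods based on Dyson Brownian motion [LSSY, LSY] and on loop equations [BoH]. They reach far beyond this model, but take local laws as input and give weak rather than pointwise convergence.

### 1.3 What is new

We replace (a) and (b) by one estimate with no hypotheses.

**Theorem 2.** *There is an absolute constant $C\ge 2$ such that for all $n,m\ge1$, every Hermitian $n\times n$ matrix $A$, every $\lambda\in\mathbb R$, and all real $\xi_i$ with $|\xi_i|\le n^{1/4}$,*

$$
\Big|\,n^{-m}R_m^A\Big(\lambda+\frac{\xi_1}n,\dots,\lambda+\frac{\xi_m}n\Big)-\det[S_{b(A,\lambda)}(\xi_i-\xi_j)]_{i,j=1}^m\Big|\le (C\sqrt m)^m\,n^{-1/4}.
$$

To my knowledge this is new. It holds in the bulk, at edges, at cusps and outside the spectrum. The exponent $1/4$ is optimal (Section 6).

The contours, and the monotonicity along them for $b>0$, are due to Johansson [J2]. The new step is to write $f$ as a quadratic times the Cauchy transform of a probability measure whose second moment about the saddle point is exactly $1$. This remains possible when the saddle point is real. One use of Jensen's inequality then controls both contours by a function that depends on neither $A$ nor $\lambda$.

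For deterministic $A_n$ alone, the result is a streamlined form of Johansson's argument, whose bulk rate $n^{-1/2}$ is better than ours. The main gain is in the full theorem: **step (b) disappears, and what remains is about as short as the simplest version of step (a).**

The only random matrix input to the proofs is the classical eigenvalue density (4) below. We derive the kernel from it directly as a single integral. The sine kernel then comes from one application of the residue theorem.

## 2. The kernel

Fix $A$ and $\lambda$, and put

$$
P(v)=\prod_{j=1}^n(v-h_j),\qquad F(v)=P(v)\,e^{n(v-\lambda)^2/2},\qquad\text{so that}\quad F'/F=nf .
$$

Write $\Delta$ for the Vandermonde determinant and $X=\operatorname{diag}(x_1,\dots,x_n)$. Weyl's integration formula and the Harish-Chandra–Itzykson–Zuber formula [HC, IZ] give the joint density of the unordered eigenvalues of $A+M_n$:

$$
c_n\Delta(x)^2\int_{U(n)}e^{-\frac n2\operatorname{Tr}(UXU^*-A)^2}dU
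=c_n'\,\frac{\Delta(x)}{\Delta(h)}\det\big[e^{-\frac n2(x_i-h_j)^2}\big]_{i,j=1}^n .\tag{4}
$$

The left side is valid for every $A$, and shows by dominated convergence that $R_m^A$ is continuous in $A$. The right side requires distinct $h_j$, which we assume in this section.

The following form of the Brézin–Hikami–Johansson kernel is known; compare [KT]. Let $\ell_j(t)=P(t)/\big(P'(h_j)(t-h_j)\big)$ be the Lagrange interpolation polynomials, and set

$$
\phi_j(x)=\sqrt{\frac n{2\pi}}\,e^{-n(x-h_j)^2/2},
$$

$$
\psi_j(x)=\sqrt{\frac n{2\pi}}\int_{\mathbb R}\ell_j(x+iy)\,e^{-ny^2/2}dy
=\sqrt{\frac n{2\pi}}\int_{\mathbb R}\ell_j(iy)\,e^{n(iy-x)^2/2}dy .
$$

The two integrals agree by Cauchy's theorem. By the mean value property,

$$
\int\phi_j\psi_k\,dx=\frac n{2\pi}\iint\ell_k(x+iy)\,e^{-n|x+iy-h_j|^2/2}\,dx\,dy=\ell_k(h_j)=\delta_{jk}.
$$

The $\psi_j$ are therefore linearly independent polynomials of degree less than $n$, so $\det[\psi_j(x_i)]$ is a nonzero multiple of $\Delta(x)$. Thus (4) equals $\frac1{n!}\det[\phi_j(x_i)]\det[\psi_j(x_i)]$, since both have integral one.

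Expand the two determinants and integrate out $n-m$ variables. Biorthogonality and the Cauchy–Binet formula give

$$
R_m^A(x_1,\dots,x_m)=\sum_{|T|=m}\det[\phi_j(x_i)]_{i\le m,\,j\in T}\,\det[\psi_j(x_i)]_{i\le m,\,j\in T}=\det[K(x_i,x_j)]_{i,j=1}^m,
$$

where $T\subset\{1,\dots,n\}$ and $K(x,x')=\sum_j\phi_j(x)\psi_j(x')$.

With $c(\xi)=e^{\lambda\xi+\xi^2/(2n)}$, substitution gives $\frac1nK(\lambda+\frac\xi n,\lambda+\frac\eta n)=\frac{c(\eta)}{c(\xi)}k(\xi,\eta)$, where

$$
k(\xi,\eta)=\frac1{2\pi}\int_{\mathbb R}e^{-i\eta y}L_\xi(iy)\,dy,\qquad
L_\xi(t)=\sum_{j=1}^n\frac{F(t)\,e^{\xi h_j}}{F'(h_j)(t-h_j)}.\tag{5}
$$

The factors $c$ cancel in determinants, so

$$
n^{-m}R_m^A(\lambda+\xi_1/n,\dots,\lambda+\xi_m/n)=\det[k(\xi_i,\xi_j)].\tag{6}
$$

Comparing (5) with the definition of $S_b$, we must show that $L_\xi(iy)$ is close in $L^1(dy)$ to $e^{i\xi y}\mathbf 1_{|y|<b}$.

## 3. The factorization

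In this section the $h_j$ need not be distinct.

**Lemma 3.** *There are a point $z=a+ib\notin\{h_1,\dots,h_n\}$ with $b\ge0$ and a finitely supported probability measure $\nu$ on $\mathbb R$ such that*

$$
f(v)=(v-z)(v-\bar z)\int\frac{d\nu(h)}{v-h}\quad(v\notin\mathbb R),\qquad\int|z-h|^2\,d\nu(h)=1.\tag{7}
$$

The first identity is an elementary case of the factorization of generalized Nevanlinna functions [DLLS]. We prove both directly.

*Proof.* Let $w(v)=\frac1n\sum_j|v-h_j|^{-2}$, so that $\operatorname{Im}f(v)=(1-w(v))\operatorname{Im}v$.

For $\varepsilon>0$, the roots of the monic polynomial $(v-\lambda-i\varepsilon)P(v)+P'(v)/n$ sum to $\lambda+i\varepsilon+\sum_jh_j$. Hence some root $z_\varepsilon$ lies in $\mathbb C_+$. It satisfies $f(z_\varepsilon)=i\varepsilon$, so $w(z_\varepsilon)<1$. The roots stay bounded as $\varepsilon\to0$. Let $z=a+ib$ be a limit point of $z_\varepsilon$. Then $z$ is none of the $h_j$, and

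$$
f(z)=0,\qquad w(z)\le1,\qquad b\,(1-w(z))=0 .
$$

Define the probability measure

$$
\nu=\frac1n\sum_j\frac{\delta_{h_j}}{|z-h_j|^2}+(1-w(z))\,\delta_a .
$$

The last atom is present only if $z=\bar z=a$. Hence $\int|z-h|^2d\nu=1$, and

$$
\frac{f(v)-f(z)}{v-z}=1-\frac1n\sum_j\frac1{(z-h_j)(v-h_j)}
=1-\int\frac{\bar z-h}{v-h}\,d\nu(h)=(v-\bar z)\int\frac{d\nu(h)}{v-h}.\qquad\blacksquare
$$

The Cauchy transform in (7) has negative imaginary part on $\mathbb C_+$, so $f$ has no zero there other than possibly $z$. Thus $b=b(A,\lambda)$. Equivalently, $b$ is the largest imaginary part of a root of $(v-\lambda)P+P'/n$, so it is continuous in $A$. The second identity in (7) gives $b\le1$.

Replacing $(A,\lambda)$ by $(A-aI,\lambda-a)$ does not change the assertion of Theorem 2. **Until the end of Section 4 we therefore assume $z=ib$.** Put

$$
\gamma(x)=x+i\sqrt{b^2+x^2/3},\qquad \theta(x)=\frac{x^4}{12(1+x^2)} .
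$$

Note that $\gamma(0)=z$ and $|\gamma'|^2\le4/3$. The imaginary axis and Johansson's hyperbola $\gamma\cup\bar\gamma$ make up the set $\operatorname{Re}(v^3/3+b^2v)=0$. Along them $(v^2+b^2)\,dv$ is purely imaginary, which is why they fit (7).

**Lemma 4.** *For all $s\ge-b$ and $x\in\mathbb R$,*

$$
|F(z+is)|\le e^{-n\theta(s)}|F(z)|,\qquad |F(\gamma(x))|\ge e^{n\theta(x)}|F(z)| .
$$

*Proof.* For $v\in\mathbb C_+$ let $u(v)=\frac1n\log|F(v)/F(z)|$ and $W(v)=\int|v-h|^{-2}d\nu(h)$. By Jensen's inequality and (7),

$$
W(v)\ge\Big(\int|v-h|^2d\nu(h)\Big)^{-1}\ge\frac1{2(1+|v-z|^2)} .\tag{8}
$$

Consider a path $v$ in $\mathbb C_+$ along which $(v^2+b^2)v'=i\kappa$ with $\kappa$ real. By (7), the derivative of $u$ along it is

$$
\operatorname{Re}\big(f(v)v'\big)=\kappa\,W(v)\operatorname{Im}v .\tag{9}
$$

On the line $v=iy$ we have $\kappa=b^2-y^2$. Since $2b+s\ge|s|$, (8) and (9) give

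$$
u(z+is)=-\int_b^{b+s}y(y^2-b^2)\,W(iy)\,dy\le-\frac{s^2(2b+s)^2}{8(1+s^2)}\le-\theta(s)
$$

for $s>-b$. The case $s=-b$ of the lemma follows by continuity.

On the hyperbola $v=\gamma(x)=x+iy$, $x\neq0$, we have $v^2+b^2=2x(\frac x3+iy)$ and $v'=\frac iy(\frac x3-iy)$. Hence $\kappa y=2x(\frac{x^2}9+y^2)=2b^2x+\frac89x^3$. Using $|\gamma(r)-z|^2\le\frac43r^2$ in (8), we get, for either sign of $x$,

$$
u(\gamma(x))=\int_0^x\Big(2b^2r+\frac89r^3\Big)W(\gamma(r))\,dr\ge\frac{2x^4/9}{2(1+4x^2/3)}\ge\theta(x).\qquad\blacksquare
$$

Since $|F(\bar v)|=|F(v)|$, the same bounds hold at the conjugate points.

## 4. Proof of Theorem 2

Both $R_m^A$ and $b$ are continuous in $A$, so we may assume that the $h_j$ are distinct. Let

$$
D=\{v:\ (\operatorname{Im}v)^2<b^2+(\operatorname{Re}v)^2/3\}
$$

be the region between $\bar\gamma$ and $\gamma$. It contains every $h_j$. This includes the case $b=0$, when $D$ is a pair of sectors and $h_j\ne z=0$.

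Let $|\xi|\le n^{1/4}$ and $t=iy$ with $y\ne0,\pm b$. Then $t\in D$ exactly when $|y|<b$, and the residue theorem gives

$$
L_\xi(iy)-e^{i\xi y}\mathbf 1_{|y|<b}=\frac1{2\pi i}\int_{\partial D}\frac{F(t)}{F(v)}\,\frac{e^{\xi v}}{t-v}\,dv .\tag{10}
$$

To justify this, cut $D$ off at $\operatorname{Re}v=\pm R$. On the cuts, $\operatorname{Re}(v-\lambda)^2\ge\frac23R^2-O(R)$, so their contribution vanishes as $R\to\infty$.

Put $s=|y|-b$, and let $v$ be $\gamma(x)$ or its conjugate. Comparing real parts gives $|t-v|\ge|x|$. Comparing imaginary parts gives $|t-v|\ge|s|-|x|$, because $0\le|\operatorname{Im}v|-b\le|x|$. Adding these, $|t-v|\ge|s|/2$, and therefore

$$
|t-v|\ge\sqrt{|xs|/2}.
$$

By Lemma 4, $|F(t)/F(v)|\le e^{-n\theta(s)-n\theta(x)}$. There are two branches, $|dv|\le\frac2{\sqrt3}dx$, and $\frac1{2\pi}\cdot2\cdot\frac2{\sqrt3}\cdot\sqrt2<1$. So (10) yields

$$
\big|L_\xi(iy)-e^{i\xi y}\mathbf 1_{|y|<b}\big|\le I_n\,\frac{e^{-n\theta(s)}}{\sqrt{|s|}},\qquad
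I_n=\int_{\mathbb R}e^{n^{1/4}|x|-n\theta(x)}\frac{dx}{\sqrt{|x|}} .
$$

Since $n\theta(n^{-1/4}x)\ge\theta(x)$, rescaling gives $I_n\le n^{-1/8}I_1$, where $I_1$ is a finite absolute constant. Integrating over $y$ in (5), we obtain

$$
|k(\xi,\eta)-S_b(\xi-\eta)|\le I_n^2\le I_1^2\,n^{-1/4}\qquad(|\xi|\le n^{1/4},\ \eta\in\mathbb R).\tag{11}
$$

Suppose two $m\times m$ matrices $Y,Z$ have entries bounded by $B$, and corresponding entries differ by at most $\delta$. Changing one row at a time and using Hadamard's inequality gives

$$
|\det Y-\det Z|\le m\,m^{m/2}B^{m-1}\delta .\tag{12}
$$

Since $|S_b|\le b/\pi\le1$, we may apply this to (6) and (11) with $B=1+I_1^2$. As $m\le2^m$, Theorem 2 follows with $C=2B$. $\blacksquare$

## 5. Proof of Theorem 1

Let $f_n$ be the function (3) for $(A_n,\lambda_n)$, and let $b_n=b(A_n,\lambda_n)\in[0,1]$. We first show that

$$
\mathbf E\,|b_n-\pi\rho(\lambda)|\to0 .\tag{13}
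$$

Put $f_\infty(v)=v-\lambda+\int(v-h)^{-1}d\mu(h)$, a nonconstant analytic function on $\mathbb C_+$. For $\zeta=\lambda+i\varepsilon$, equation (2) gives

$$
f_\infty(\zeta+g(\zeta))=i\varepsilon,\qquad |g(\zeta)|\le1/\operatorname{Im}g(\zeta).
$$

As $\varepsilon\downarrow0$, $\operatorname{Im}g(\zeta)\to\pi\rho(\lambda)>0$. So $\zeta+g(\zeta)$ has a limit point $z_\infty$, with $f_\infty(z_\infty)=0$ and $\operatorname{Im}z_\infty=\pi\rho(\lambda)$.

By (1), $f_n(v)\to f_\infty(v)$ in probability for each $v\in\mathbb C_+$. Every subsequence therefore has a further subsequence along which, almost surely, this convergence holds on a countable dense subset of $\mathbb C_+$. Since $|f_n(v)|\le|v-\lambda_n|+1/\operatorname{Im}v$, Vitali's theorem makes the convergence locally uniform. By Hurwitz's theorem, $f_n$ then has a zero tending to $z_\infty$, and the imaginary part of this zero is $b_n$. Bounded convergence gives (13) along the further subsequence, and hence along the whole sequence.

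Theorem 2 holds for every realization of $A_n$, so we may take expectations in it. For $m=1$ this gives $|r_n-\mathbf Eb_n/\pi|\le Cn^{-1/4}$. Hence $r_n\to\rho(\lambda)\in(0,1/\pi]$, and

$$
\varepsilon_n:=n^{-1/4}+\mathbf E\,|b_n-\pi r_n|\to0 .
$$

For general $m$, take $\xi_i=x_i/r_n$. Replace $S_{b_n}$ by $S_{\pi r_n}$, using $|S_b-S_{b'}|\le|b-b'|/\pi$ and (12) with $B=1$. Since $S_{\pi r}(x/r)=rS_\pi(x)$, we get

$$
\Big|\frac1{(nr_n)^m}R_m\Big(\lambda_n+\frac{x_1}{nr_n},\dots,\lambda_n+\frac{x_m}{nr_n}\Big)-\det[S_\pi(x_i-x_j)]\Big|\le\Big(\frac{C\sqrt m}{r_n}\Big)^m\varepsilon_n .\tag{14}
$$

This holds for all $m\ge1$ and all $|x_i|\le r_nn^{1/4}$, as soon as $0<r_n\le1$. It proves (i).

By inclusion–exclusion, the probability in (ii) equals

$$
1+\sum_{m\ge1}\frac{(-1)^m}{m!}\int_{J^m}\frac1{(nr_n)^m}R_m\Big(\lambda_n+\frac{x_1}{nr_n},\dots,\lambda_n+\frac{x_m}{nr_n}\Big)\,dx .
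$$

The same series with integrand $\det[S_\pi(x_i-x_j)]$ is $\det(1-S_\pi)_{L^2(J)}$. By (14), for large $n$ the two differ by at most

$$
\varepsilon_n\sum_{m\ge1}\frac{m^{m/2}}{m!}\Big(\frac{2C|J|}{\rho(\lambda)}\Big)^m .
$$

The series converges and $\varepsilon_n\to0$, which proves (ii). $\blacksquare$

## 6. The exponent in Theorem 2 is optimal

This section is not needed for Theorem 1. Let $n=2N$ and $\lambda=0$, and let $A$ have eigenvalues $\pm1$, each of multiplicity $N$. This is the well-known cusp example of Brézin and Hikami. Here $f(v)=v^3/(v^2-1)$, so $b=0$.

For distinct $h_j$, formula (5) reads $L_0(t)=e^{Nt^2}Q(t)$, where $Q$ is the polynomial of degree less than $n$ interpolating $e^{-Nt^2}$ at the $h_j$. As the nodes merge to $\pm1$, $Q$ tends to the Hermite interpolant

$$
e^{-N}\sum_{j<N}\frac{N^j(1-t^2)^j}{j!}.
$$

Therefore

$$
\frac1nR_1^A(0)=\frac1{2\pi}\int_{\mathbb R}\mathbf P\big\{\mathrm{Poisson}(N(1+y^2))<N\big\}\,dy .
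$$

For $|y|\le N^{-1/4}$ the integrand is at least $\mathbf P\{\mathrm{Poisson}(N+\sqrt N)<N\}$, which has a positive limit by the central limit theorem. So $R_1^A(0)/n\ge c\,n^{-1/4}$ for some $c>0$, whereas $S_0=0$.
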